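\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\def\ep{\varepsilon}
\def\RR{{\mathbb R}}
\def\cL{{\mathcal L}}
\def\cG{{\mathcal G}}
\def\cD{{\mathcal D}}
\def\cN{{\mathcal N}}
\def\cR{{\mathcal R}}
\def\cS{{\mathcal S}}
\def\di{\displaystyle}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\title{\sc Uniqueness and nonuniqueness for the singular Gierer-Meinhardt system in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Gierer-Meinhardt system with Dirichlet boundary condition, for the exponents for which Choi--McKenna and Ghergu--R\u adulescu proved uniqueness on an interval. We show that their theorems fail in every dimension $N\geq2$: if the decay rate of the activator is a large multiple of that of the inhibitor, there are smooth bounded domains with arbitrarily many solutions. In the opposite direction, we prove uniqueness in every smooth bounded domain when the activator decays no faster than the inhibitor, and under several other explicit conditions. When self-activation is linear, we find exactly the exponents for which uniqueness holds for all data.\\
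{\bf 2020 Mathematics Subject Classification}: 35J57, 35J75, 35A02, 92C15.\\
{\bf Key words}: Gierer-Meinhardt; Singular elliptic system; Uniqueness; Topological degree; Perforated domain.
\end{abstract}

\section{Introduction and the main results}

In the model of Gierer and Meinhardt \cite{gm}, which develops an idea of Turing \cite{turing}, a biological pattern results from the interaction of two diffusing substances. The activator $u$ stimulates the production of both, and the inhibitor $v$ restrains it:
$$
u_t=d_1\Delta u-\alpha u+\frac{u^p}{v^q}+\rho,\qquad
v_t=d_2\Delta v-\beta v+\frac{u^r}{v^s}.
$$
Under Neumann conditions, with $p>1$ and $d_1$ small, this system has a rich family of steady states; see \cite{ni,ww}. Under Dirichlet conditions the nonlinearities are singular at the boundary, and much less is known about the number of steady states.

Let $\Omega\subset\RR^N$ be a smooth bounded domain. We study the system
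$$
\left\{\begin{array}{ll}
\di \Delta u-\alpha u+\frac{u^p}{v^q}+\rho(x)=0,\quad u>0 & \mbox{ in }\Omega,\\[2mm]
\di \Delta v-\beta v+\frac{u^r}{v^s}=0,\quad v>0 & \mbox{ in }\Omega,\\[2mm]
u=v=0 & \mbox{ on }\partial\Omega.
\end{array}\right.\eqno(\cS)
$$
Throughout, $\alpha,\beta>0$, the source $\rho\geq0$ is H\"older continuous on $\overline\Omega$ and may vanish identically, and
\begin{equation}\label{exp}
0<q\leq p\leq1,\qquad r=p+\sigma,\qquad s=q+\sigma,\qquad\sigma\geq0.
\end{equation}
Solutions are classical, that is, $u,v\in C^2(\Omega)\cap C(\overline\Omega)$. The basic example is
\begin{equation}\label{cm}
\Delta u-\alpha u+\frac uv=0,\quad \Delta v-\beta v+\frac uv=0\quad\mbox{in }\Omega,\qquad u=v=0\quad\mbox{on }\partial\Omega.
\end{equation}

Choi and McKenna \cite{cm} introduced (\ref{cm}), proved existence, and proved uniqueness for $N=1$. Ghergu and R\u adulescu \cite{gr} extended the one-dimensional uniqueness theorem to the range (\ref{exp}), working with $\alpha\geq\beta$, and suggested that uniqueness is a property which distinguishes the Dirichlet problem from the Neumann problem. A further uniqueness theorem, again for $N=1$, is due to Ghergu \cite{g09}. The proofs in \cite{cm,gr} follow the sign changes of the difference of two solutions along the interval, as L\'opez-G\'omez and Pardo \cite{lp} did for predator-prey systems. In higher dimensions, uniqueness for singular systems has been obtained by comparison and scaling \cite{g10,hmv}. For $(\cS)$ that method needs the weak coupling condition $qr<(1-p)(s+1)$, which excludes $p=1$. As far as we know, the uniqueness question has remained open for $N\geq2$, even for (\ref{cm}). We show that its answer depends on the ratio $\alpha/\beta$.

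In Section 2 we obtain a priori estimates and prove that the total index of the solutions is one.

In Section 3 we prove that, if $\alpha\leq\beta$, the system $(\cS)$ has exactly one solution for every domain, every source and all exponents (\ref{exp}). We also give explicit sufficient conditions when $\alpha>\beta$ (Theorem \ref{tu}). For instance, (\ref{cm}) has exactly one solution if $\alpha\leq2\beta$.

Section 4 contains our main result (Theorem \ref{tn}): {\it the uniqueness theorems of \cite{cm} and \cite{gr} are false in every dimension $N\geq2$.} If $\alpha/\beta$ is large, which corresponds to a short range activator and a long range inhibitor, then (\ref{cm}) has arbitrarily many solutions in suitable smooth bounded domains. The same holds for $(\cS)$, with a suitable source, whenever $p=1$ and $\sigma\neq1$. Thus, for $p=1$, uniqueness holds for all data if and only if $\sigma=1$.

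The mechanism is as follows. In the linearized system, the activator responds to the inhibitor through averages with weight $u^2$, while it produces the inhibitor with weight $u^r$. If $r\neq2$, these weights can concentrate at different places. For $N\geq2$ we can then arrange two colonies of activator whose mutual inhibition outweighs their self-inhibition. This gives a solution of index $-1$.

Several tools are borrowed. The Hardy inequality in Section 3 is an instance of the supersolution construction of Devyver, Fraas and Pinchover \cite{dfp}. The case $\sigma=1$ has the skew-gradient structure studied by Yanagida \cite{yan}. In Section 4 we replace a potential by small holes, following Cioranescu and Murat \cite{cmu} and Dal Maso and Malusa \cite{dm}, and we multiply solutions by joining domains with thin tubes, as in Dancer \cite{dancer}.

\section{A priori estimates and degree}

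From now on $N\geq2$ and $d(x)={\rm dist}(x,\partial\Omega)$. Inverses of elliptic operators are taken with zero Dirichlet data. Given $\mu\geq0$, we denote by $(\cS)_\mu$ the system $(\cS)$ with $\alpha,\beta$ replaced by $\alpha+\mu(x)$, $\beta+\mu(x)$. In this section $\mu\in C^\infty(\overline\Omega)$.

Let $\cG_a$ be the Green operator of $-\Delta+a$ in $\Omega$. We use the known fact that, for each constant $a>0$, its kernel is bounded below by a positive multiple of the kernel of $\cG_0$; see \cite{ancona}.

\begin{lem}\label{lap}
Assume that $\alpha+\mu$, $\beta+\mu$ and $\rho$ are bounded by a constant $a$. There exist $c,C>0$, depending only on $a$, $\Omega$ and the exponents, such that every solution of $(\cS)_\mu$ satisfies $cd\leq u,v\leq Cd$.
\end{lem}

\begin{proof}
Put $f=u^pv^{-q}$, $g=u^rv^{-s}$ and $h=\max\{f,g\}$. Then $h=f$ where $u\leq v$, and $h=g$ where $u\geq v$. Let $z=\cG_a(\chi h)$, with $\chi\in C_c^\infty(\Omega)$ and $0\leq\chi\leq1$. Suppose that $\min\{u,v\}-z$ has a negative minimum at $x_0$. If $u(x_0)\leq v(x_0)$, then $u-z$ has a negative minimum at $x_0$, although $(-\Delta+a)(u-z)\geq f-\chi h\geq0$ there. The other case is excluded in the same way. Letting $\chi\uparrow1$, we get
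$$\min\{u,v\}\geq\cG_ah\geq c\,\cG_0h.$$
The maximum principle on an exhaustion of $\Omega$ gives $v\leq\cG_0h$ and $u\leq\cG_0h+Cd$. Hence $v\leq Cu$ and $u\leq C(v+d)$. In particular,
$$-\Delta v+av\geq g\geq cv^{p-q}.$$

Fix a ball $B\Subset\Omega$, with first eigenpair $(\lambda_1,\varphi_1)$ and $\max\varphi_1=1$. At a minimum point of $v/\varphi_1$ we have $-\Delta v\leq\lambda_1v$, so $v\geq c$ there, because $p-q<1$. Thus $v\geq c\varphi_1$ and $g\geq c\varphi_1^{p-q}$ in $B$, and Hopf's lemma gives $v\geq\cG_ag\geq cd$. It follows that $u\leq Cv$ and $h\leq Cv^{p-q}$. Then $\|v\|_\infty\leq C\|v\|_\infty^{p-q}$, so $h\leq C$ and $u,v\leq Cd$.
\end{proof}

In particular, $u,v\in W^{2,m}(\Omega)$ for all finite $m$. We set
$$t=u/v,\qquad F=u^{p-1}v^{-q},\qquad G=u^rv^{-s-1}=Ft^{1+\sigma}.$$
The linearization of $(\cS)_\mu$ at $(u,v)$ is
\begin{equation}\label{lin}
\cL=\begin{pmatrix}-\Delta+\alpha+\mu-pF& qFt\\ -rG/t&-\Delta+\beta+\mu+sG\end{pmatrix}.
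\end{equation}
We call the solution {\it nondegenerate} if $\cL$ is injective on $H^1_0(\Omega)^2$.

If $K$ is a compact linear operator and $I+K$ is injective, we write $\deg(I+K)$ for its Leray-Schauder degree. It equals $(-1)^\nu$, where $\nu$ is the sum of the algebraic multiplicities of the eigenvalues of $K$ in $(-\infty,-1)$. Consider any operator $\cL=-\Delta+{\bf A}(x)$ with $|{\bf A}|\leq C/d$, such as (\ref{lin}). By Hardy's inequality, ${\bf A}(-\Delta)^{-1}$ is compact on $L^m(\Omega)^2$ for $2\leq m<\infty$. By elliptic regularity, its nonzero eigenvalues and their multiplicities do not depend on $m$. For injective $\cL$ we define
$$\ind\cL=\deg\big(I+{\bf A}(-\Delta)^{-1}\big).$$

\begin{lem}\label{lind}
{\rm (i)} Assume that $\cL+\theta$ is injective for all $\theta\geq\theta_0$. Then $\cL$ is injective if and only if $I-\theta_0(\cL+\theta_0)^{-1}$ is injective on $L^2(\Omega)^2$, and in this case $\ind\cL=\deg(I-\theta_0(\cL+\theta_0)^{-1})$. In particular, $\ind\cL=1$ if $\theta_0=0$.

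{\rm (ii)} Let $K_n,K$ be compact operators on a Banach space, with $K_n\to K$ pointwise. Assume that $(K_n)$ is collectively compact, that is, the images of the unit ball lie in one compact set. If $I+K$ is injective, then for large $n$ so is $I+K_n$, and the degrees agree.
\end{lem}

\begin{proof}
(i) Since $\int\xi^2/d\leq C\|\nabla\xi\|_2\|\xi\|_2$, for large $\theta$ all the operators $-\Delta+\theta+\lambda{\bf A}$, $0\leq\lambda\leq1$, are injective. Homotopy gives $\ind(\cL+\theta_0)=1$. Now use $\cL=(I-\theta_0(\cL+\theta_0)^{-1})(\cL+\theta_0)$.

(ii) Otherwise, along a subsequence, $x_n+\lambda_nK_nx_n+(1-\lambda_n)Kx_n=0$ with $\|x_n\|=1$ and $\lambda_n\in[0,1]$. A further subsequence converges to a unit vector in the kernel of $I+K$.
\end{proof}

Fix $m>N$ and let $X=L^m(\Omega)^2$. For $(f,g)\in X$ put
$$u=(-\Delta+\alpha+\mu)^{-1}(f+\rho),\qquad v=(-\Delta+\beta+\mu)^{-1}g.$$
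On the open set ${\mathcal U}\subset X$ where $\inf u/d>0$ and $\inf v/d>0$, define
$$T(f,g)=(u^pv^{-q},u^rv^{-s}).$$
We have $u^pv^{-q}=d^{p-q}(u/d)^p(v/d)^{-q}$, and similarly for the second component. Since $W^{2,m}(\Omega)$ embeds compactly in $C^1(\overline\Omega)$, the map $T$ is $C^1$ and locally compact, even with values in $L^\infty(\Omega)^2$. Its fixed points correspond to the solutions of $(\cS)_\mu$.

\begin{lem}\label{ldeg}
The fixed points of $T$ form a compact subset of ${\mathcal U}$, of total index $1$. A nondegenerate solution is isolated and has index $\ind\cL$.
\end{lem}

\begin{proof}
The second assertion follows from
$$I-T'=\cL\,{\rm diag}(-\Delta+\alpha+\mu,-\Delta+\beta+\mu)^{-1}.$$
For the first, deform $(\alpha,\mu,\rho)$ linearly to $(\beta,0,0)$. By Lemma \ref{lap}, the fixed points of the whole homotopy form a compact subset of its open domain of definition, so the total index is constant.

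At the end of the homotopy the maximum principle gives $u=v$, so $-\Delta u+\beta u=u^{p-q}$. This problem has exactly one positive solution \cite{bo}. For it, $t=1$, $F=G$ and $-\Delta+\beta-F\geq0$. If $(\cL+\theta)(U,V)=0$ with $\theta\geq0$, testing with $(rU,qV)$ gives $V=0$, and then $U=0$. By Lemma \ref{lind}(i), the index is $1$.
\end{proof}

\section{Uniqueness of the solution in higher dimensions}

\begin{theorem}\label{tu}
Assume (\ref{exp}), put $p_*=\max\{p,1/2\}$, and suppose that one of the following conditions holds:
\begin{itemize}
\item[\rm (i)] $\alpha\leq\beta$;
\item[\rm (ii)] $\alpha\geq\beta$ and $\di\frac{|\sigma-1|}2\leq\sqrt{p_*(1-p_*)}+\frac{\sqrt\beta}{\sqrt\alpha+\sqrt\beta}$;
\item[\rm (iii)] $p=1$, $\rho\equiv0$, $\sigma\leq2$ and $\beta\leq\alpha\leq2\beta$.
\end{itemize}
Then, in every smooth bounded domain, $(\cS)$ has exactly one solution, and this solution is nondegenerate.
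\end{theorem}

In particular, no restriction on $\alpha,\beta,\rho$ is needed if $\sigma=1$, or if $p\leq1/2$ and $\sigma\leq2$. The proof uses a Hardy inequality built from the solution itself.

\begin{lem}\label{lh}
Let $(u,v)$ solve $(\cS)$, and let $a,b\geq0$ with $0<a+b\leq1$. Then, for all $\xi\in H_0^1(\Omega)$,
$$\int_\Omega|\nabla\xi|^2\geq\int_\Omega\Big[a(F-\alpha)+b(G-\beta)+\frac{ab}{a+b}|\nabla\log t|^2\Big]\xi^2.$$
\end{lem}

\begin{proof}
For $w>0$ of class $C^2$ and $\xi,\varphi\in C_c^\infty(\Omega)$, we have
\begin{equation}\label{gs}
\int_\Omega\Big(\nabla\xi\cdot\nabla\varphi+\frac{\Delta w}w\,\xi\varphi\Big)=\int_\Omega w^2\,\nabla\frac\xi w\cdot\nabla\frac\varphi w.
\end{equation}
Take $\varphi=\xi$ and $w=u^av^b$. With $Y=\nabla\log u$ and $Z=\nabla\log v$,
$$-\frac{\Delta w}w=a\Big(F-\alpha+\frac\rho u\Big)+b(G-\beta)+a|Y|^2+b|Z|^2-|aY+bZ|^2.$$
Now use $(a+b)(a|Y|^2+b|Z|^2)=|aY+bZ|^2+ab|Y-Z|^2$. The inequality extends to $H_0^1(\Omega)$ because its coefficients are $O(d^{-2})$.
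\end{proof}

\noindent{\bf Proof of Theorem \ref{tu}.}
By Lemmas \ref{lind} and \ref{ldeg}, it suffices to show that, at any solution and for any $\theta\geq0$, the equation $(\cL+\theta)(U,V)=0$ implies $U=V=0$. Indeed, all solutions then have index $1$, and the sum of the indices is $1$. Since $t$ and $1/t$ are bounded and $|\nabla t|\leq C/d$, multiplication by any power of $t$ preserves $H_0^1(\Omega)$.

Write $(\sigma-1)/2=\kappa_1+\kappa_2$ and test the equation with $(rt^{2\kappa_1}U,\,qt^{-2\kappa_2}V)$. The mixed terms cancel, because $G=Ft^{1+\sigma}$. With $\xi=t^{\kappa_1}U$ and $\eta=t^{-\kappa_2}V$, we obtain $rE_1+qE_2\leq0$, where
\begin{align*}
E_1&=\int_\Omega|\nabla\xi|^2+\big(\alpha-pF-\kappa_1^2|\nabla\log t|^2\big)\xi^2,\\
E_2&=\int_\Omega|\nabla\eta|^2+\big(\beta+sG-\kappa_2^2|\nabla\log t|^2\big)\eta^2.
\end{align*}
Lemma \ref{lh} with $(a,b)=(1,0)$ gives $E_1\geq0$ if $\kappa_1=0$. With $(a,b)=(p_*,1-p_*)$, it gives $E_1\geq0$ if $\alpha\geq\beta$ and $\kappa_1^2\leq p_*(1-p_*)$. It also gives $E_2\geq s\int G\eta^2$ whenever $a,b$ can be chosen with
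\begin{equation}\label{ab}
\kappa_2^2\leq\frac{ab}{a+b},\qquad a(\alpha-F)+b\beta\leq\beta\quad\mbox{in }\Omega.
\end{equation}
When both bounds hold, we get $V=0$, and the second equation gives $U=0$.

In case (ii), take $b=\sqrt\beta/(\sqrt\alpha+\sqrt\beta)$ and $a=b\sqrt{\beta/\alpha}$. Then $a+b\leq1$, $a\alpha+b\beta=\beta$ and $ab/(a+b)=b^2$. The hypothesis says precisely that suitable $\kappa_1,\kappa_2$ exist.

In case (iii), the maximum principle gives $u\leq v$. At a maximum point of $v$ we have $\beta\leq G\leq F=v^{-q}$, so $F\geq\beta$ in all of $\Omega$. Hence (\ref{ab}) holds with $\kappa_1=0$ and $a=b=1/2$. The same choice works in case (i) if $\sigma\leq2$.

There remains case (i) with $\sigma>2$. Here the maximum principle gives $t\geq1$. Put $c=r/(s+1)\leq1$, $\phi=cU/u$ and $\psi=V/v$, and test with $(c^2U,\,V-cU/t)$. Identity (\ref{gs}), with $w=u$ and with $w=v$, extends to $H^1_0(\Omega)$ by Hardy's inequality. It yields
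\begin{align*}
0\geq{}&\int_\Omega v^2\big(t^2|\nabla\phi|^2-\nabla\phi\cdot\nabla\psi+|\nabla\psi|^2\big)
+\theta\int_\Omega v^2\big(t^2\phi^2-\phi\psi+\psi^2\big)\\
&+\int_\Omega v^2G\big[(s+1)(\psi-\phi)^2+qc\,t^{1-\sigma}\phi\psi\big].
\end{align*}
The first two integrands are nonnegative. The form in square brackets is positive definite, since $0<qc\,t^{1-\sigma}\leq1$. Therefore $\phi=\psi=0$. \qed

\section{A nonuniqueness result}

In this section $p=1$, so that $r=1+\sigma$, $F=v^{-q}$ and $G=Ft^r$.

\begin{theorem}\label{tn}
Let $N\geq2$, $p=1$, $0<q\leq1$, $\sigma\geq0$ and $\sigma\neq1$. There exists $\lambda_*=\lambda_*(N,q,\sigma)$ with the following property. If $\alpha\geq\lambda_*\beta$ and $k\geq1$, then there are a smooth bounded domain $\Omega\subset\RR^N$ and a smooth source $\rho\geq0$, $\rho\not\equiv0$, for which $(\cS)$ has at least $2^k$ solutions. If $\sigma<3$, the same conclusion holds with $\rho\equiv0$.
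\end{theorem}

Together with Theorem \ref{tu}, this gives the following.

\begin{corollary}
Let $N\geq2$.
\begin{itemize}
\item[\rm (i)] Problem (\ref{cm}) has exactly one positive solution in every smooth bounded domain if $\alpha\leq2\beta$. For each sufficiently large $\alpha/\beta$, the number of its positive solutions is unbounded as the domain varies.
\item[\rm (ii)] Assume (\ref{exp}) with $p=1$. Then $(\cS)$ has a unique solution for all $\Omega,\alpha,\beta,\rho$ if and only if $\sigma=1$.
\end{itemize}
\end{corollary}

We first construct a linear operator of index $-1$. We then obtain it as a limit of linearizations of $(\cS)_\mu$, and finally we replace $\mu$ by holes. Below, $B_\varrho$ is the ball of radius $\varrho$ centred at the origin.

\begin{lem}\label{lmod}
If $r\neq2$, there is a positive $w\in C^\infty(\RR^N)$ such that $\Delta(\Delta w/w)>0$ on $\overline B_1$, and the operator
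$$\cL_w=\begin{pmatrix}-\Delta+\Delta w/w&qw\\-rw^{r-1}&-\Delta\end{pmatrix}\quad\mbox{in }B_1$$
is injective and has index $-1$.
\end{lem}

\begin{proof}
Write $x=(x',x_N)$ and $x'=(x_1,x'')$. Let $D$ be the unit ball of $\RR^{N-1}$, and let $\cG(x,y)$ be the Green function of $-\Delta$ in $B_1$. The operator
$$S\varphi(x')=\int_D\cG((x',0),(y',0))\varphi(y')\,dy'$$
has a weakly singular kernel, so it is compact on $L^2(D)$. For a positive function $A$, in either $\RR^{N-1}$ or $\RR^N$, we put $L_A=A^{-2}\dv(A^2\nabla\,\cdot\,)$.

\smallskip
{\it Step 1. There are $0\leq A_1,A_2\in C_c^\infty(D)$, with disjoint supports and connected positivity sets, such that the matrix $M_{ij}=\int_DA_i^2\,S(A_j^r)$ has negative determinant.}

Let $\chi(x'')$ be smooth, positive for $|x''|<1/4$ and zero elsewhere ($\chi=1$ if $N=2$). We take $A_i=a_i(x_1)\chi(x'')$, with $a_i$ supported in $[-1/4,1/4]$. On the relevant compact set, $\cG(x,y)$ is comparable to $|x-y|^{2-N}$, or to $\log(1/|x-y|)$ if $N=2$. Integration in $x''$ and $y''$ shows that $M_{ij}$ is comparable to
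$$J_{ij}=\iint_{\RR^2} a_i^2(x)\,a_j^r(y)\log\frac1{|x-y|}\,dx\,dy,$$
with constants independent of $a_1,a_2$. So it suffices to make the ratio $J_{11}J_{22}/(J_{12}J_{21})$ arbitrarily small. This ratio is unchanged if we normalize the four densities $a_i^2$, $a_i^r$, or exchange the exponents $2$ and $r$.

Let $\min\{2,r\}=m_1<m_2<m_3=\max\{2,r\}$. For $0<\varrho<1/32$, put
$$I_1=(-\tfrac14,-\varrho),\quad I_2=(\varrho,\tfrac14),\quad (x_1^*,x_2^*)=(-\tfrac18,2\varrho),\quad(y_1^*,y_2^*)=(-2\varrho,\tfrac18).$$
Choose smooth $b_j\geq0$, positive exactly on $I_j$, such that $\int b_j^{m_1}=1$ and the logarithmic potential of $b_j^{m_1}$ at each $x_i^*$ is as close as we wish to $\log(1/|x_i^*-y_j^*|)$. With a nonzero bump function $\zeta\geq0$, set
$$a_i(x)=b_i(x)+\delta^{-1/m_2}\zeta\big((x-x_i^*)/\delta\big).$$
As $\delta\to0$, we have $a_j^{m_1}\to b_j^{m_1}$ in $L^\ell$ for $1<\ell<m_2/m_1$, so their logarithmic potentials converge locally uniformly. At the same time, $a_i^{m_3}/\int a_i^{m_3}$ tends to the Dirac mass at $x_i^*$. Hence the ratio can be made arbitrarily close to
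$$\frac{\log^2(1/8-2\varrho)}{\log4\,\log(1/(4\varrho))},$$
which tends to zero with $\varrho$.

\smallskip
{\it Step 2. There are a positive $A\in C^\infty(\RR^{N-1})$ and $\lambda>0$ such that, with $K_A=SA^r(-L_A)^{-1}$, the operator $I+\lambda K_A$ is injective on $L^2(D)$ and has degree $-1$.}

Take $A=A_1+A_2+\delta$. For $Y\in L^2(D)$, the function $\phi_\delta=\delta^2(-L_A)^{-1}Y$ satisfies
$$\int_D(A/\delta)^2\,\nabla\phi_\delta\cdot\nabla\varphi=\int_DA^2Y\varphi\qquad\mbox{for all }\varphi\in H_0^1(D).$$
Thus $\int(A/\delta)^2|\nabla\phi_\delta|^2\leq C\|Y\|_2^2$. Let ${\mathcal V}$ be the closed subspace of $H^1_0(D)$ of functions which are constant on each set $\{A_i>0\}$, and call these constants $l_i(\varphi)$. Every weak limit $\phi$ of $\phi_\delta$, as $\delta\to0$, lies in ${\mathcal V}$ and satisfies
$$\int_D\nabla\phi\cdot\nabla\varphi=\sum_jl_j(\varphi)\int_DA_j^2Y\qquad\mbox{for all }\varphi\in{\mathcal V}.$$
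Hence $l_i(\phi)=\sum_j\Gamma_{ij}\int A_j^2Y$, where $\Gamma$ is the Gram matrix of the independent functionals $l_1,l_2$ on ${\mathcal V}$. The operators $\delta^2K_A$ are therefore collectively compact and converge pointwise to
$$K_*Y=\sum_{i,j}\Gamma_{ij}\Big(\int_DA_j^2Y\Big)S(A_i^r).$$
The nonzero eigenvalues of $K_*$ are those of $\Gamma M$. Since $\det(\Gamma M)<0$, exactly one is negative, and it is simple. So $\deg(I+\lambda'K_*)=-1$ for large $\lambda'$. Lemma \ref{lind}(ii) proves the claim, with $\delta$ small and $\lambda=\lambda'\delta^2$.

\smallskip
{\it Step 3. Passage from the hyperplane to the ball.} Fix $A$ and $\lambda$, and let $w_h=A(x')e^{-x_N^2/(2h)}$. For small $h>0$,
$$\Delta\Big(\frac{\Delta w_h}{w_h}\Big)=\Delta\Big(\frac{\Delta A}A\Big)+\frac2{h^2}>0\quad\mbox{on }\overline B_1.$$
Let $\nu_h(x_N)=c_he^{-rx_N^2/(2h)}$ be normalized to have integral $1$ on $\RR$. On $C(\overline B_1)$ define
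$$K_hY=(-\Delta)^{-1}(\nu_hA^r\phi_h),\qquad \phi_h=(-L_{w_h})^{-1}Y.$$
Note that $L_{w_h}=L_A+\partial_N^2-2h^{-1}x_N\partial_N$. With $\Phi(x')=(-L_A)^{-1}1$, the maximum principle gives $|\phi_h|\leq\|Y\|_\infty\Phi$.

The function $\cG$ is continuous off the diagonal of $\overline B_1\times\overline B_1$, and $\cG\leq C|x-y|^{3/2-N}$. So the potentials of uniformly bounded densities on the sections $B_1\cap\{y_N=\mbox{const}\}$ are uniformly bounded and equicontinuous. Since $K_hY$ is an average of such potentials, $(K_h)$ is collectively compact.

Fix $Y$, and let $\phi_0(x')=(-L_A)^{-1}Y(\cdot,0)$. Given $\delta>0$, there is $C_\delta$ such that $\delta+C_\delta x_N^4$ bounds $|Y-Y(\cdot,0)|$ in $B_1$ and $|\phi_0|$ on $\partial B_1$. Since
$$-L_{w_h}x_N^4=8h^{-1}x_N^4-12x_N^2\geq4h^{-1}x_N^4-9h,$$
the maximum principle gives, for $h\leq4$,
$$|\phi_h-\phi_0|\leq\delta+C_\delta x_N^4+(\delta+9C_\delta h)\Phi.$$
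Letting $h\to0$ and then $\delta\to0$, we find that $K_hY$ converges uniformly to
$$K_0Y=\int_D\cG(\cdot,(y',0))A^r(y')\phi_0(y')\,dy'.$$
The operator $K_0$ factors through restriction to $\overline D$, and composing the two factors in the reverse order gives $K_A$. The generalized eigenfunctions of $K_A$ for nonzero eigenvalues are continuous on $\overline D$. Thus $K_0$ and $K_A$ have the same nonzero eigenvalues, with the same multiplicities. By Lemma \ref{lind}(ii), $I+\lambda K_h$ is injective and has degree $-1$ for small $h$.

\smallskip
{\it Step 4.} Fix such an $h$, and let $w$ be the multiple of $w_h$ for which $qrw^r=\lambda\nu_hA^r$. Let $\cL'$ be $\cL_w$ with its lower left entry replaced by zero. Then $\ind\cL'=1$ by Lemma \ref{lind}(i). In the variables $(U/w,V)$, the operator $(\cL')^{-1}\cL_w$ is triangular, with diagonal entries
$$I+qr(-L_w)^{-1}(-\Delta)^{-1}w^r\quad\mbox{and}\quad I.$$
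A cyclic permutation of the factors turns the first entry into $I+\lambda K_h$. Hence $\cL_w$ is injective and $\ind\cL_w=-1$.
\end{proof}

The inequality $\Delta(\Delta w/w)>0$ is what makes the potential in the next result positive. This matters because holes can only produce nonnegative potentials.

\begin{prop}\label{ppot}
Let $r\neq2$ and $\Omega=B_6$. There exist a constant $\gamma>0$, a function $b$ with $0<c\leq b\leq C/d$, a source $0\leq\rho\in C_c^\infty(\Omega)$, and $u,v\in W^{2,m}\cap W_0^{1,m}(\Omega)$ with $u,v\geq cd$, such that
\begin{equation}\label{pot}
-\Delta u+(\gamma+b)u=uv^{-q}+\rho,\qquad-\Delta v+bv=u^rv^{-s},
\end{equation}
and the linearization at $(u,v)$ is injective and has index $-1$. We can have $\rho\not\equiv0$ and, if $\sigma<3$, we can also have $\rho\equiv0$.
\end{prop}

\begin{proof}
Let $w$ be given by Lemma \ref{lmod}. Put $\kappa=(r-2)/2$ and fix $k_0\geq0$ with
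\begin{equation}\label{k0}
1+k_0>\kappa^2.
\end{equation}
The choice $k_0=0$ is allowed if $\sigma<3$, and $\rho$ will vanish exactly when $k_0=0$. Let $\delta\in(0,1/2)$ be a small number, to be fixed in Step 4 in terms of $q$ and $\sigma$ only, and put $t_1=(1-\delta)^{1/r}$. For small $\ep>0$ set
$$\gamma=\ep^{-2},\qquad\Lambda=\frac4r\log\frac1\ep.$$
Constants in the estimates below are independent of $\ep$.

\smallskip
{\it Step 1. The inhibitor and an approximate ratio.} Choose a smooth function $z_0$, equal to $\log w$ on $B_1$ and to $\log t_1$ outside $B_2$. Choose a smooth radial function $\Psi$ such that $\Psi=0$ on $B_1$, $\Psi=3/4$ on $\partial B_2$, $\Psi=1$ outside $B_3$, and $\Psi'>0$ for $1<|x|<3$. We also require $\Psi=e^{-1/\varrho}$ when $\varrho=|x|-1$ is small and positive. Define
$$\tau=e^{z_0+\Lambda(\Psi-1)},\qquad R=k_0\Lambda^2|\nabla\Psi|^2.$$
Then $\tau=\ep^{4/r}w$ in $B_1$, $\tau=t_1$ outside $B_3$, and
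\begin{equation}\label{tau}
c\ep^4\leq\tau^r\leq C\ep\quad\mbox{in }B_2,\qquad c\ep\leq\tau^r\leq1-\delta\quad\mbox{outside }B_2.
\end{equation}
Let
$$W=\frac{\Delta\tau}\tau+R=W_0+\Lambda W_1+(1+k_0)\Lambda^2|\nabla\Psi|^2,$$
where $W_0=\Delta z_0+|\nabla z_0|^2$ and $W_1=\Delta\Psi+2\nabla z_0\cdot\nabla\Psi$. We have $\Delta W_0>0$ near $\overline B_1$. As $\varrho\downarrow0$,
$$W_1\sim\varrho^{-4}\Psi,\qquad\Delta W_1\sim\varrho^{-8}\Psi,\qquad\Delta|\nabla\Psi|^2\sim4\varrho^{-8}\Psi^2.$$
So there is $\varrho_0\in(1,2)$, independent of $\ep$, such that $W_1\geq0$ and $\Delta W\geq0$ in $B_{\varrho_0}$. In $B_2\setminus B_{\varrho_0}$ we have $|\nabla\Psi|\geq c$. Together with (\ref{k0}), this gives
\begin{equation}\label{W}
\Delta W\geq0\quad\mbox{in }B_{\varrho_0},\qquad W-\kappa^2\Lambda^2|\nabla\Psi|^2\geq-C\quad\mbox{in }B_2.
\end{equation}

Put $\cD\varphi=W\varphi+\frac2q\nabla\log\tau\cdot\nabla\varphi$ and
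$$Q=\sum_{j=0}^3\ep^{2j}\cD^j(1-\tau^r).$$
In these expressions each derivative costs at most a factor $C\Lambda$, and each application of $\cD$ at most $C\Lambda^2$. Hence
\begin{equation}\label{err}
{\mathcal E}:=\ep^2\cD Q+1-\tau^r-Q=\ep^8\cD^4(1-\tau^r)=O(\ep^8\Lambda^8).
\end{equation}
Moreover, $\delta/2\leq Q\leq2$, $Q=\delta$ outside $B_3$, and $Q\to1$ in $C^2(\overline B_2)$.

Choose a radial $\omega\in C^\infty(\overline\Omega)$ with $0<\omega\leq1$ in $\Omega$ and $\omega=1$ in $B_5$, which vanishes on $\partial\Omega$ and is harmonic near it. Define
$$v=(\ep^2Q)^{1/q}\omega,\qquad F=v^{-q}=\ep^{-2}Q^{-1}\omega^{-q}.$$
Then
\begin{equation}\label{dv}
\Delta v/v=o(1)\quad\mbox{in }B_2,\qquad\Delta v/v=O(\Lambda^2)\quad\mbox{in }\Omega.
\end{equation}

\smallskip
{\it Step 2. The exact ratio.} We solve the scalar equation
$$\cN(t):=v^{-2}\dv(v^2\nabla t)+\big[F(1-t^r)-\gamma+R\big]t=0.$$
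For a constant $\lambda>0$, a direct computation gives
$$\cN(\lambda\tau)=\lambda\tau F\big[{\mathcal E}+(1-\lambda^r)\tau^r\big]\quad\mbox{in }B_5.$$
By (\ref{tau}) and (\ref{err}), this is positive for $\lambda=1-\ep^3$ and negative for $\lambda=1+\ep^3$. Outside $B_5$ we have $F(1-t_1^r)\geq\gamma$. Hence $\underline t=(1-\ep^3)\tau$ satisfies $\cN(\underline t)\geq0$ in $\Omega$.

Let $\chi$ be smooth, with $0\leq\chi\leq1$, $\chi=0$ in $B_4$ and $\chi=1$ outside $B_5$. Put $\overline t=(1+\ep^3)\tau+(1-t_1)\chi^4$. In $B_5\setminus B_4$,
$$\cN(\overline t)=\Delta\overline t-F(\overline t^{\,r}-t_1^r)\overline t\leq C\chi^2-c\ep^{-2}(\ep^3+\chi^4)\leq(C-2c\ep^{-1/2})\chi^2\leq0.$$
Outside $B_5$, $\overline t$ is a constant larger than $1$. So $\cN(\overline t)\leq0$ in $\Omega$.

For $u=tv$ the equation becomes
\begin{equation}\label{ueq}
-\Delta u=\big[F(1-(u/v)^r)-\gamma+R-\Delta v/v\big]u.
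\end{equation}
Since $q\leq1$, the right-hand side is bounded for $\underline tv\leq u\leq\overline tv$. The method of sub- and supersolutions gives a solution $u\in W^{2,m}\cap W_0^{1,m}(\Omega)$ between these two functions. Its ratio $t=u/v$ satisfies
\begin{equation}\label{t}
|t/\tau-1|\leq\ep^3\quad\mbox{in }B_4,\qquad 1-\delta-\ep^3\leq t\leq1+\ep^3\quad\mbox{outside }B_4.
\end{equation}
Set
$$G=Ft^r,\qquad b=G+\Delta v/v,\qquad\rho=Ru.$$
Then (\ref{pot}) holds by (\ref{ueq}), $\rho\in C_c^\infty(\Omega)$, and $db$ is bounded.

\smallskip
{\it Step 3. Positivity of $b$.} By (\ref{tau}) and (\ref{t}),
\begin{equation}\label{G}
G\geq c/\ep\gg\Lambda^2\quad\mbox{outside }B_2.
\end{equation}
So $b\geq G/2$ there, by (\ref{dv}). In $B_2$, the definition of $Q$ and the bound $\tau^r\geq c\ep^4$ give $\Delta Q=\ep^2\Delta W+O(\Lambda^6\tau^r)$. Since $q\leq1$, we also have $\Delta v/v\geq\Delta Q/(qQ)$. Therefore
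$$qQb\geq\Delta Q+q\ep^{-2}t^r\geq\ep^2\Big(\Delta W+\frac q2\,e^{rz_0+r\Lambda\Psi}\Big)\quad\mbox{in }B_2.$$
In $B_{\varrho_0}$ we use (\ref{W}). In $B_2\setminus B_{\varrho_0}$ the exponential dominates $\Delta W=O(\Lambda^2)$. Hence $\inf_\Omega b>0$.

\smallskip
{\it Step 4. A uniform estimate for the linearization.} Put
$$P=\gamma+b-F=\Delta v/v+\gamma-F(1-t^r).$$
In $B_4$, relations (\ref{err}) and (\ref{t}) give $P=\Delta v/v+\cD Q/Q+O(\ep)$. Hence
\begin{equation}\label{P}
P=W+o(1)\quad\mbox{in }B_2,\qquad P=O(\Lambda^2)\quad\mbox{in }B_4.
\end{equation}
For the first estimate we used that $\nabla Q=O(\ep\Lambda)$ in $B_2$. Define the Lipschitz functions
$$\ell_1=\kappa\Lambda\min\{\Psi,3/4\},\qquad\ell_2=\ell_1-\kappa\log\tau+\tfrac12\log(q/r).$$
In the variables $\xi=e^{\ell_1}U$ and $\eta=e^{\ell_2}V$, the linearization $\cL$ of (\ref{pot}) becomes, in the weak sense,
$$\widetilde\cL=\begin{pmatrix}-e^{\ell_1}\Delta e^{-\ell_1}+P&H_1\\-H_2&-e^{\ell_2}\Delta e^{-\ell_2}+b+sG\end{pmatrix},$$
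where
$$H=\sqrt{qr}\,F\tau^{r/2},\qquad H_1=H\,t/\tau,\qquad H_2=H\,(t/\tau)^{r-1}.$$

Let $c_0=\min\{1/2,\sqrt{qr}/(s+1)\}$ and $\zeta=c_0\tau^{r/2}$. The pairing of $\widetilde\cL(\xi,\eta)$ with $(\xi,\eta-\zeta\xi)$ equals
\begin{align*}
&\int_\Omega|\nabla\xi|^2+|\nabla\eta|^2-(\nabla\eta-\eta\nabla\ell_2)\cdot\big(\nabla(\zeta\xi)+\zeta\xi\nabla\ell_2\big)\\
&\quad+\int_\Omega\big(P-|\nabla\ell_1|^2+\zeta H_2\big)\xi^2+\big(b+sG-|\nabla\ell_2|^2\big)\eta^2\\
&\quad+\int_\Omega\big(H_1-H_2-\zeta(b+sG)\big)\xi\eta.
\end{align*}
Since $\zeta\leq1/2$, the first integrand is at least
$$\tfrac12(|\nabla\xi|^2+|\nabla\eta|^2)-C\zeta\Lambda^2(\xi^2+\eta^2).$$
We claim that each of the quantities
$$(P-|\nabla\ell_1|^2)_-,\quad|\nabla\ell_2|^2,\quad C\zeta\Lambda^2,\quad|b-G|,\quad|H_1-H_2|,\quad|\zeta H_2-c_0\sqrt{qr}\,G|$$
is at most $C+(C'\delta+o(1))G$, where $C'$ depends only on $q$ and $\sigma$.

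Consider the first four. In $B_2$ they are bounded, by (\ref{tau}), (\ref{W}), (\ref{dv}), (\ref{P}) and the identity $\nabla\ell_2=-\kappa\nabla z_0$. Outside $B_2$ they are $O(\Lambda^2)=o(G)$, except for the term $F(1-t^r)$ of $P$ outside $B_4$. By (\ref{t}), that term is at most $C'\delta G$. The last two quantities are estimated by (\ref{t}), because $\zeta H_2=c_0\sqrt{qr}\,G\tau/t$, while $H\leq C\ep^{-2}$ in $B_4$ and $H\leq C'G$ outside $B_4$. This proves the claim.

By the choice of $c_0$, the terms which remain satisfy
$$G\big[c_0\sqrt{qr}\,\xi^2-\zeta(s+1)\xi\eta+(s+1)\eta^2\big]\geq\tfrac12G\big[c_0\sqrt{qr}\,\xi^2+(s+1)\eta^2\big].$$
We now fix $\delta$ so small that the errors $C'\delta G$ are absorbed. We obtain $\theta_0$, independent of $\ep$, such that for all $\theta\geq\theta_0$ and all small $\ep$,
\begin{equation}\label{gard}
\big\langle(\widetilde\cL+\theta)(\xi,\eta),(\xi,\eta-\zeta\xi)\big\rangle\geq c\int_\Omega|\nabla\xi|^2+|\nabla\eta|^2+(1+G)(\xi^2+\eta^2).
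\end{equation}
We enlarge $\theta_0$ so that $\cL_w+\theta$ is also injective for $\theta\geq\theta_0$.

\smallskip
{\it Step 5. The index.} By (\ref{gard}) and the Lax-Milgram theorem, $Z_\ep=(\widetilde\cL+\theta_0)^{-1}$ exists and is uniformly bounded from $L^2(\Omega)^2$ to $H_0^1(\Omega)^2$. So $(Z_\ep)$ is collectively compact on $L^2(\Omega)^2$.

Fix a right-hand side, and let $(\xi,\eta)$ be a weak limit of the corresponding solutions as $\ep\to0$. By (\ref{G}) and (\ref{gard}), it vanishes outside $B_2$. Let $\varphi\in C_c^\infty(B_2\setminus\overline B_1)$. On the support of $\varphi$ we have
$$H=\sqrt{qr}\,Q^{-1}e^{r(z_0+\Lambda\Psi)/2}\geq ce^{c\Lambda},\qquad H_i/H\to1,\qquad(b+sG)/H\to0,$$
while $P$, $\nabla\ell_i$ and $\nabla\log H$ are $O(\Lambda^2)$. Testing each of the two equations with $\varphi/H$, we get $\int\eta\varphi=\int\xi\varphi=0$. Hence $\xi,\eta\in H_0^1(B_1)$.

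In $B_1$ we have $\ell_1=0$ and $\nabla\ell_2=-\kappa\nabla\log w$, and the limits
$$P\to\Delta w/w,\qquad b+sG\to0,\qquad H_i\to\sqrt{qr}\,w^{r/2}$$
are uniform. The limiting operator $\widetilde\cL_w$ is the conjugate of $\cL_w$ by the multiplier ${\rm diag}(1,\sqrt{q/r}\,w^{-\kappa})$. Thus $Z_\ep$ converges pointwise to $(\widetilde\cL_w+\theta_0)^{-1}\oplus0$ on $L^2(B_1)^2\oplus L^2(\Omega\setminus B_1)^2$. Conjugation preserves eigenvalues and their multiplicities. By the two parts of Lemma \ref{lind}, for small $\ep$ the operator $\cL$ is injective and $\ind\cL=\ind\cL_w=-1$.
\end{proof}

To remove the potential, we use the following special case of the approximation theorem of Dal Maso and Malusa \cite{dm}.

\begin{lem}\label{ldm}
Let $B\subset\RR^N$ be a ball, $N\geq2$, and let $0\leq\mu\in C_c^\infty(B)$. There are domains $D_n$, each obtained from $B$ by removing finitely many disjoint closed balls contained in $B$, with the following property. For every $f\in L^2(B)$, the solutions $z_n\in H_0^1(D_n)$ of $-\Delta z_n=f$ in $D_n$, extended by zero, converge weakly in $H_0^1(B)$ to $(-\Delta+\mu)^{-1}f$.
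\end{lem}

\noindent{\bf Proof of Theorem \ref{tn}.}
The substitution $(u,v)\mapsto L^{-2/q}(u,v)(Lx)$ multiplies $\alpha$ and $\beta$ by $L^2$ and rescales $\Omega$ and $\rho$. So only the ratio $\alpha/\beta$ matters. With $\gamma$ and $b$ from Proposition \ref{ppot}, take $0<\beta\leq\inf b$ and $\alpha=\beta+\gamma$. This covers all ratios $\alpha/\beta\geq\lambda_*:=1+\gamma/\inf b$. (If $\sigma<3$, we take the larger of the two values obtained for $\rho\equiv0$ and $\rho\not\equiv0$.)

\smallskip
{\it Step 1. Two sets of nonzero degree.} System (\ref{pot}) is $(\cS)_\mu$ in $B_6$, with $\mu=b-\beta\geq0$. Near the solution, its equations define a $C^1$ map into $X$ of the variables $u,v\in W^{2,m}\cap W^{1,m}_0$ and $\mu$, where $\mu$ has the norm $\|d\mu\|_{L^m}$. In this norm, $b-\beta$ is a limit of nonnegative functions in $C_c^\infty(B_6)$. By the implicit function theorem, we may therefore fix $0\leq\mu\in C_c^\infty(B_6)$ for which $(\cS)_\mu$ has a nondegenerate solution of index $-1$.

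By Lemma \ref{ldeg}, the other fixed points of $T$ form a compact set of index $2$. Let $O_1\subset X$ be a small ball around the first fixed point, and let $O_2$ be a finite union of small balls covering the others. We choose them with disjoint closures, on which $u,v\geq cd$, $f\neq0$ and $g\neq0$. The degrees of $I-T$ on $O_1$ and $O_2$ are $-1$ and $2$.

Let $\Omega_*$ be the union of $k$ translates of $B_6$ with disjoint closures, each carrying a copy of $\mu$ and $\rho$. Fix a ball $B\supset\overline\Omega_*$, and identify
$$X_*=L^m(B)^2=X^k\times L^m(B\setminus\Omega_*)^2.$$
Let $T_*$ act as $T$ on each of the first $k$ factors and as zero on the last. Consider the $2^k$ sets
$$O=O_{i_1}\times\dots\times O_{i_k}\times(\mbox{unit ball}),\qquad i_1,\dots,i_k\in\{1,2\}.$$
Their closures are pairwise disjoint and weakly closed, and $I-T_*$ has nonzero degree on each of them.

\smallskip
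{\it Step 2. The domains.} Perforate each ball as in Lemma \ref{ldm}, and join the balls by thin tubes inside $B$, so as to obtain a smooth connected domain. Suppose that the holes are fixed and the volume of the tubes tends to zero. Then weak limits of $H_0^1$ functions vanish almost everywhere outside the perforated balls, and so belong to $H^1_0$ of these smooth sets. Hence the resolvents converge to the resolvent without tubes.

All the resolvents are symmetric and uniformly bounded from $L^2(B)$ to $H^1_0(B)$, so pointwise convergence implies norm convergence on $L^2(B)$. A diagonal choice gives smooth connected domains $\Omega_n\subset B$, with $|\Omega_n\setminus\Omega_*|\to0$, which have the following property. Let $\cR^n_a$ be the inverse of $-\Delta+a$ in $\Omega_n$, and let $\cR_a$ be the inverse of $-\Delta+a+\mu$ in $\Omega_*$, both extended by zero. Then
\begin{equation}\label{res}
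f_n\rightharpoonup f\ \mbox{ in }L^2(B)\quad\Longrightarrow\quad\cR_a^nf_n\to\cR_af\ \mbox{ in }L^2(B).
\end{equation}
This holds first for $a=0$, and then for all $a\geq0$ by the resolvent identity.

\smallskip
{\it Step 3. A truncated system.} Let $M$ exceed the $L^\infty$ bound of $T$ on $\overline O_1\cup\overline O_2$. For $\delta>0$ and $(f,g)\in X_*$, put $u=\cR_\alpha^n(f+\rho)$, $v=\cR_\beta^ng$ and
$$T_{n,\delta}(f,g)=\Big(\min\Big\{M,\frac{u_+}{(v_++\delta)^q}\Big\},\ \min\Big\{M,\frac{u_+^r}{(v_++\delta)^s}\Big\}\Big).$$
This map is continuous and compact.

As $n\to\infty$ and $\delta\to0$, we have $T_{n,\delta}\to T_*$ uniformly on each $\overline O$. To see this, let $(f_n,g_n)\rightharpoonup(f,g)$ in $\overline O$ and $\delta_n\to0$. By (\ref{res}), along a subsequence $(u_n,v_n)$ converges almost everywhere, and the limit is positive in $\Omega_*$. Dominated convergence and $|\Omega_n\setminus\Omega_*|\to0$ give $T_{n,\delta_n}(f_n,g_n)\to T_*(f,g)$ in $X_*$. The sequence $T_*(f_n,g_n)$ has the same limit.

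We can therefore fix a large $n$ such that $T_{n,\delta}$ has a fixed point in every $O$, for all small $\delta$. As $\delta\to0$, a subsequence of these fixed points converges weakly to some $(f,g)\in\overline O$. The functions $f$ and $g$ are nonnegative, nonzero and vanish outside $\Omega_n$. So the corresponding $u,v$, which are uniform limits, are positive in $\Omega_n$. They vanish on $\partial\Omega_n$ and are classical solutions of
\begin{equation}\label{tr}
\begin{aligned}
-\Delta u+\alpha u&=f+\rho,&\quad f&=\min\{M,uv^{-q}\},\\
-\Delta v+\beta v&=g,&\quad g&=\min\{M,u^rv^{-s}\}.
\end{aligned}
\end{equation}
Different sets $O$ give different solutions.

\smallskip
{\it Step 4. Removal of the truncation.} We show that the truncation in (\ref{tr}) is inactive once $M$ exceeds a constant independent of the domain. We may then assume that $M$ was so chosen in Step 3.

At a positive maximum of $u-v$ we have $f\leq g$. Since $\alpha\geq\beta$, it follows that $u\leq v+\|\rho\|_\infty/\alpha$. At a maximum point of $v$ we have
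$$\beta v^{s+1}\leq u^r\leq(v+\|\rho\|_\infty/\alpha)^r.$$
As $r<s+1$, we get $u,v\leq C_1$, with $C_1$ independent of $M$ and of the domain.

Put $j=r/s\geq1$. At a positive maximum of $u^j-M^{1/s}v$ we would have $g=M$ and $j\alpha u^j\geq\beta M^{1/s}v$. Hence
$$0\leq-\Delta\big(u^j-M^{1/s}v\big)\leq jC_1^{j-1}(M+\|\rho\|_\infty)-M^{1+1/s},$$
which is false for large $M$. So $u^rv^{-s}\leq M$, and also
$$uv^{-q}\leq\max\{u^rv^{-s},C_1^{1-q}\}\leq M.$$
Thus the $2^k$ solutions of (\ref{tr}) solve $(\cS)$ in $\Omega_n$. Finally, if $\rho\not\equiv0$ in $\Omega_*$, then (\ref{res}) shows that $\rho\not\equiv0$ in $\Omega_n$ for large $n$. \qed

\medskip

\noindent{\bf Remark.} The constant $\lambda_*$ is not explicit. For (\ref{cm}), Theorem \ref{tu} shows that it exceeds $2$. The domains in Theorem \ref{tn} have many small holes, and our argument does not decide whether uniqueness holds for all $\alpha/\beta$ in a convex domain. The restriction $\sigma<3$ in the case $\rho\equiv0$ enters only through (\ref{k0}); we do not know whether it is necessary.

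\begin{thebibliography}{99}\small

\bibitem{ancona} A. Ancona, First eigenvalues and comparison of Green's functions for elliptic operators on manifolds or domains, {\it J. Anal. Math.} {\bf 72} (1997), 45--92.

\bibitem{bo} H. Brezis and L. Oswald, Remarks on sublinear elliptic equations, {\it Nonlinear Anal.} {\bf 10} (1986), 55--64.

\bibitem{cm} Y. S. Choi and P. J. McKenna, A singular Gierer-Meinhardt system of elliptic equations, {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 17} (2000), 503--522.

\bibitem{cmu} D. Cioranescu and F. Murat, Un terme \'etrange venu d'ailleurs, in {\it Nonlinear Partial Differential Equations and Their Applications, Coll\`ege de France Seminar}, Vol. II, Pitman, 1982, 98--138.

\bibitem{dm} G. Dal Maso and A. Malusa, Approximation of relaxed Dirichlet problems by boundary value problems in perforated domains, {\it Proc. Roy. Soc. Edinburgh Sect. A} {\bf 125} (1995), 99--114; arXiv:funct-an/9303004.

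\bibitem{dancer} E. N. Dancer, The effect of domain shape on the number of positive solutions of certain nonlinear equations, {\it J. Differential Equations} {\bf 74} (1988), 120--156.

\bibitem{dfp} B. Devyver, M. Fraas and Y. Pinchover, Optimal Hardy weight for second-order elliptic operator: an answer to a problem of Agmon, {\it J. Funct. Anal.} {\bf 266} (2014), 4422--4489.

\bibitem{g09} M. Ghergu, Steady-state solutions for Gierer-Meinhardt type systems with Dirichlet boundary condition, {\it Trans. Amer. Math. Soc.} {\bf 361} (2009), 3953--3976.

\bibitem{g10} M. Ghergu, Lane-Emden systems with negative exponents, {\it J. Funct. Anal.} {\bf 258} (2010), 3295--3318.

\bibitem{gr} M. Ghergu and V. R\u adulescu, A singular Gierer-Meinhardt system with different source terms, {\it Proc. Roy. Soc. Edinburgh Sect. A} {\bf 138} (2008), 1215--1234; arXiv:math/0611792.

\bibitem{gm} A. Gierer and H. Meinhardt, A theory of biological pattern formation, {\it Kybernetik} {\bf 12} (1972), 30--39.

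\bibitem{hmv} J. Hern\'andez, F. J. Mancebo and J. M. Vega, Positive solutions for singular semilinear elliptic systems, {\it Adv. Differential Equations} {\bf 13} (2008), 857--880.

\bibitem{lp} J. L\'opez-G\'omez and R. Pardo, Existence and uniqueness of coexistence states for the predator-prey model with diffusion: the scalar case, {\it Differential Integral Equations} {\bf 6} (1993), 1025--1031.

\bibitem{ni} W.-M. Ni, Diffusion, cross-diffusion, and their spike-layer steady states, {\it Notices Amer. Math. Soc.} {\bf 45} (1998), 9--18.

\bibitem{turing} A. M. Turing, The chemical basis of morphogenesis, {\it Philos. Trans. Roy. Soc. London Ser. B} {\bf 237} (1952), 37--72.

\bibitem{ww} J. Wei and M. Winter, {\it Mathematical Aspects of Pattern Formation in Biological Systems}, Applied Mathematical Sciences 189, Springer, 2014.

\bibitem{yan} E. Yanagida, Mini-maximizers for reaction-diffusion systems with skew-gradient structure, {\it J. Differential Equations} {\bf 179} (2002), 311--335.

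\end{thebibliography}

\end{document}
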